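\documentclass[12pt]{article}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Consumer-Optimal Verification of Recommendations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A platform commits to a policy for recommending a product, and consumers can consult an independent test of its quality. We ask what the test should reveal. When some consumers consult it for free and the rest never do, we find the consumer-optimal test for every quality distribution. Perfect verification is never optimal. The optimal test gives each bad product a random score proportional to its harm, so that false recommendations cost the platform sales of good products. For symmetric unimodal quality and arbitrary verification costs, some test makes the platform fully honest if and only if the share $q$ of zero-cost consumers satisfies $q\ln\frac1{1-q}\ge4(1-q)$, that is, $q\ge0.745\ldots$. In these markets a single test keeps every consumer's loss within six times the ninetieth percentile of costs, however heavy the tail. We also determine the lowest profit to which a test can hold a platform with unrestricted messages.
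\end{abstract}

\section{Introduction}\label{sec:intro}

Review sites, testing laboratories and fact-checkers are supposed to keep self-interested advisers honest. Many people never consult them. These people benefit only if the scrutiny of others changes the advice that everyone receives.

\citet{GaoMa} show how weak this protection can be. In their model a platform commits to a recommendation policy, and consumers with different attention costs can learn quality perfectly. If costs are heavy-tailed, cheaper verification can lead the platform to write off the consumers who check and exploit the rest. They leave open how a verification technology should be designed, and what happens when it is not perfectly revealing.

This paper studies the design problem. A regulator chooses an arbitrary test of quality. The platform then commits to its policy, and consumers decide whether to consult the test. The regulator has no transfers or penalties, and the test cannot depend on what the platform does.

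Our main result, Theorem~\ref{thm:main}, solves this problem for every quality distribution when a share $q$ of consumers are attentive and the rest never verify. With perfect verification, the attentive then give the others no protection: the platform recommends exactly what it would if nobody checked. The optimal test is noisy. A bad product receives a score equal to its harm times a truncated exponential variable, and good products are scored in order of quality according to one differential equation. This test also minimizes the platform's profit, and in equilibrium no recommendation is rejected. The gain can be large. If quality is uniform on $[-1,1]$ and half of consumers are attentive, consumers lose $50\%$ of their first-best surplus under perfect verification and $2.6\%$ under the optimal test.

Noise helps because it attaches a cost to lying. When a perfect test exposes a false recommendation, the platform misses a sale that honesty would also have missed. When bad products share their scores with good ones, false recommendations make those scores suspect, and the platform loses sales of good products as well. The regulator must arrange this against every policy, including those that recommend each bad product just rarely enough to escape suspicion. Exponential noise does so by making a bad product's sales proportional to the suspicion it creates.

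Two further results allow any distribution of verification costs. Theorem~\ref{thm:honest} shows that full honesty requires a share of at least $q^*=0.745\ldots$ of zero-cost consumers whenever quality has a continuous positive density at zero. For every symmetric unimodal quality distribution this share is also sufficient, and the test that works does not depend on the distribution. Theorem~\ref{thm:costs} bounds every consumer's loss by a multiple of a fixed quantile of costs. The damage done by heavy tails is therefore a consequence of perfect verification, and a noisier test removes it.

Section~\ref{sec:model} sets out the model, and Section~\ref{sec:optimal} derives the optimal test. Section~\ref{sec:costs} treats general costs. Section~\ref{sec:messages} gives the platform unrestricted messages and computes its minimal profit, and Section~\ref{sec:conclusion} discusses the scope of the results. The longer proofs appear in the appendices.

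\paragraph{Related literature}

We build on the model of \citet{GaoMa}, which belongs to the persuasion framework of \citet{KG}. Receivers have private signals in \citet{Kolotilin} and \citet{GuoShmaya}, and acquire information at a cost in \citet{BRV}, \citet{MM}, \citet{Yang} and \citet{LS}. It is known from this work that better outside information can hurt a receiver; \citet{BRV}, in particular, show that an inferior test can be preferable. Our contribution is to optimize over all tests. Our mechanism also relies on consumers differing: if all were attentive, perfect verification would be first best. \citet{Ichihashi} and \citet{TTX} study other defenses against persuasion, namely limits on the sender's information and self-imposed costs. The question of whether informed consumers protect uninformed ones goes back at least to models such as \citet{Varian}; see \citet{Armstrong}.

Our problem is a counterpart for persuasion of the buyer-optimal learning problem of \citet{RS}. As there, the optimal information structure leaves the other side indifferent among many strategies, minimizes its profit, and leads to an offer that is always accepted. The use of exponential schedules to make a payoff insensitive to an adversary's choice of information comes from robust mechanism design (\citealt{Du}, \citealt{BrooksDu}). \citet{PRS} use a continuum of noisy grades to discourage falsification of a test's inputs. In our model the test cannot be falsified, and it disciplines a separate source of information.

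Minimizing the platform's profit is also a robust persuasion problem. \citet{HuWeng} consider a sender who faces a worst-case private signal. They show that full disclosure is optimal when that signal is unrestricted, and solve restricted versions with two states and two actions. \citet{DP} and \citet{Kosterina} study other forms of robustness. We obtain the value for an arbitrary prior when the adversary's signal reaches only part of the audience.

\section{Model}\label{sec:model}

A product has quality $v\sim G$, which the platform observes. A consumer obtains $v$ if she buys and $0$ otherwise. The platform earns $1$ per sale. Products with $v>0$ are \emph{good}; products with $v<0$ are \emph{bad} and cause \emph{harm} $|v|$. These are the payoffs of \citet{GaoMa} when their safe alternative is worth zero to both sides.

\begin{assumption}
$G$ has bounded support and no atom at zero, and $H=\Pr(v>0)$ lies in $(0,1)$.
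\end{assumption}

\paragraph{Tests and verification costs}

A \emph{test} is a Markov kernel from $v$ to a score $s$ in a standard Borel space. Perfect verification is the test $s=v$. The timing is as follows.
\begin{enumerate}
\item The regulator publicly chooses a test.
\item The platform publicly commits to a policy $\pi$, where $\pi(v)$ is the probability of recommending quality $v$. The recommendation and the score are independent given $v$.
\item A consumer who receives a recommendation may pay her private cost $x$ to see $s$. She then accepts or rejects. An unrecommended product is not bought.
\end{enumerate}
Costs are independent of everything else and have distribution $F$ on $[0,\infty]$. A consumer verifies only if she strictly gains, and accepts when indifferent. In the \emph{two-group market}, a share $q\in(0,1)$ of consumers are \emph{attentive}, with $x=0$, and the others have $x=\infty$. For whichever value of $q$ is in use, we write
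\[
p=1-q,\qquad \ell=\ln(1/p),
\]
and note that $p\ell<q$.

\paragraph{Recommendation policies}

We write $\E[\,\cdot\,;C]$ for an expectation restricted to the event $C$. Let
\[
L=\E[\pi(v)],\qquad B=\E[\pi(v);v<0],\qquad A=\E[|v|\pi(v);v<0]
\]
be the mass of recommendations, the mass of false recommendations, and their total harm. The mean recommended quality is $\mu=\E[v\pi(v)]/L$. A verifier rejects when $\phi(s)=\E[v\pi(v)\mid s]$ is negative. Define
\[
R=\E[\pi(v);\phi(s)<0],\qquad a=\E[\max\{-\phi(s),0\}]/L .
\]
Thus $R$ is the mass of recommendations that a verifier rejects. We have $a\le A/L$, and $R>0$ if and only if $a>0$.

The \emph{honest} policy $\one\{v>0\}$ sells $H$, so we may ignore policies with $L=0$. The platform's \emph{rent} $\Pi$ is its sales minus $H$. If $\mu\ge0$, consumers with $x<a$ verify and the others accept. If $\mu<0$, those who do not verify reject. Hence
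\begin{equation}\label{eq:rent}
\Pi=L-H-F(a-)R\quad\text{if }\mu\ge0,\qquad\quad \Pi\le L-R-H\quad\text{if }\mu<0 .
\end{equation}
In the two-group market, $F(a-)R=qR$.

An \emph{outcome} is a test together with a policy that is optimal for the platform under that test. Its \emph{loss} is the first-best surplus $\bar W=\E[v;v>0]$ minus the average consumer payoff, net of verification costs. The regulator seeks an outcome with the least loss.

\paragraph{Ranks}

Rank good products from worst to best, and let $u(r)$ be the quality at rank $r\in(0,H]$. Rank bad products from least to most harmful, and let $y(b)$ be the harm at rank $b\in(0,1-H]$. Both functions are positive, nondecreasing and left-continuous.\footnote{Within an atom of $G$, ranks are assigned by a uniform draw. A test or policy described through ranks uses its own draw, so it is an ordinary randomized function of $v$.} Put
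\[
U(r)=\int_0^r u,\qquad Y(b)=\int_0^b y,\qquad \bar b=\max\{b\le1-H:Y(b)\le\bar W\}.
\]
We extend $U^{-1}$ by $0$ below $0$ and by $H$ above $\bar W=U(H)$. The \emph{threshold policy} $\pi^b$ recommends all good products and the bad products of rank at most $b$.

\begin{lemma}\label{lem:basic}
If $\mu\ge0$, then $B\le\bar b$. If $\Pi\ge K\ge0$, then the loss is at least $Y(K)$.
\end{lemma}

\begin{proof}
Bad products of mass $b$ cause harm of at least $Y(b)$. If $\mu\ge0$, then $Y(B)\le A\le\bar W$. If $\Pi\ge K$, then bad products of mass at least $K$ are sold.
\end{proof}

Consider perfect verification in the two-group market. Then $R=B$, so the rent is at most $pB$ when $\mu\ge0$ and at most zero otherwise. The platform chooses $\pi^{\bar b}$, whatever the value of $q$. Its rent is $p\bar b$ and the loss is $pY(\bar b)$.

\section{Optimal Verification}\label{sec:optimal}

We first describe a class of tests that cap the platform's rent. We then show that no test achieves a lower cap, and that the best cap can be reached at the least possible cost to consumers.

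\subsection{Exponential tests}

Let $\xi$ be a standard exponential variable conditioned to lie below $\ell$. Its density is $e^{-z}/q$ on $[0,\ell)$.

\begin{definition}
A test with scores in $[0,\infty]$ is \emph{exponential} if each bad product receives the score $|v|\xi$, with $\xi$ independent of $v$, and the scores of good products satisfy
\[
\E[v;\,v>0,\ s\le t]=\frac1q\int_0^t n\qquad(0\le t<\infty)
\]
for some right-continuous function $n\ge0$. We write $h(t)=\Pr(v>0,\ s\le t)$.
\end{definition}

Suppose that attentive consumers reject scores below $t$ and the others accept. A recommended product with harm $y>t/\ell$ is then sold with probability $e^{-t/y}$. It also adds $e^{-t/y}/q$ to the density of harm at the marginal score $t$. The ratio of the two does not depend on $y$, so the platform gains nothing from its choice among such products. Products with $y\le t/\ell$ are always caught and are sold with probability $p$. If $\mu\ge0$, their recommended mass is at most
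\[
\beta(t)=\min\bigl\{\bar b,\ \Pr(-t/\ell\le v<0)\bigr\}.
\]

\begin{lemma}[Rent cap]\label{lem:cap}
Let $0\le K\le\bar b$, and suppose that an exponential test satisfies
\begin{equation}\label{eq:cap}
n(t)\le K+qh(t)-p\beta(t)\qquad\text{for all }t\ge0 .
\end{equation}
Then every policy has $L-R\le H+K$, and every policy with $\mu\ge0$ has $L-qR\le H+K$. Consequently, $\Pi\le K$ whenever $F(0)\ge q$.
\end{lemma}

\begin{proof}
The harm of recommended bad products has density $Z(t)/q$ over scores, where
\[
Z(t)=\E\bigl[\pi(v)e^{-t/|v|};\ v<0,\ \ell|v|>t\bigr].
\]
This function is right-continuous and eventually zero. Hence $t^*=\inf\{t\ge0:Z(t)\le n(t)\}$ is finite and $Z(t^*)\le n(t^*)$. On $[0,t^*)$, the measure $\E[v\pi(v);s\in\dd t]$ has density at most $(n-Z)/q<0$. Lebesgue-null sets of finite scores have probability zero, because $v\neq0$ almost surely. Verifiers therefore almost surely reject scores below $t^*$.

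Let $B_0$ be the recommended mass of bad products with $\ell|v|\le t^*$. A bad product has $1-q\Pr(s<t^*\mid v)=\max\{p,e^{-t^*/|v|}\}$. Summing over good and bad products and using \eqref{eq:cap},
\begin{align}
L-qR&\le H-qh(t^*)+Z(t^*)+pB_0\le H+K+p\bigl(B_0-\beta(t^*)\bigr),\label{eq:b1}\\
q(L-R)&\le q\bigl(H-h(t^*)\bigr)+Z(t^*)\le qH+K-p\beta(t^*).\label{eq:b2}
\end{align}
If $B_0\le\beta(t^*)$, then \eqref{eq:b1} gives $L-R\le L-qR\le H+K$. By Lemma~\ref{lem:basic}, this case includes every policy with $\mu\ge0$. Otherwise $\beta(t^*)=\bar b\ge K$, and \eqref{eq:b2} gives $L-R\le H+K$. The last claim follows from \eqref{eq:rent}.
\end{proof}

\subsection{A formula for the minimal rent}

To make \eqref{eq:cap} easy to satisfy, the regulator should give the lowest scores to the least valuable good products, and use them up as fast as \eqref{eq:cap} allows. The value $X(t)$ of the good products scored below $t$ then follows
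\begin{equation}\label{eq:ode}
qX'(t)=N(t)\equiv K+qU^{-1}(X(t))-p\beta(t),\qquad X(0)=0 .
\end{equation}
The right side is bounded, continuous in $X$ and measurable in $t$, so an absolutely continuous solution exists on $[0,\infty)$. Define
\begin{equation}\label{eq:Kstar}
K^*=\min\{K\ge0:\ \eqref{eq:ode}\text{ has a nondecreasing solution}\}.
\end{equation}
The set in \eqref{eq:Kstar} contains $p\bar b$. It is closed by the Arzel\`a--Ascoli theorem, since solutions are uniformly Lipschitz for bounded $K$ and their limits are solutions. Let $X^*$ be a nondecreasing solution at $K^*$.

The next lemma says that whenever this particular construction fails, every other test fails too.

\begin{lemma}[Rent guarantee]\label{lem:guarantee}
Let $K>0$, let $X$ solve \eqref{eq:ode}, and suppose that $\tau=\inf\{t:N(t)\le0\}$ is finite. There is a lottery over policies, each recommending all good products and only bad products of rank at most $\beta(\tau)$, under which the expectation of $B-qR$ is at least $K$ for every test.
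\end{lemma}

\begin{proof}
See Appendix~\ref{app:optimal}.
\end{proof}

The lottery is only a device for the proof: it implies that against each test, some policy in its support does at least as well.

\begin{theorem}[Consumer-optimal test]\label{thm:main}
Consider the two-group market.
\begin{enumerate}
\item[(i)] Under every test, the supremum of the platform's rent is at least $K^*$. Every outcome has a loss of at least $Y(K^*)$.
\item[(ii)] Both bounds are attained by the test
\begin{equation}\label{eq:opt}
s=\begin{cases}
|v|\,\xi&\text{for a bad product},\\
\inf\{t:X^*(t)\ge U(r)\}&\text{for the good product of rank }r,
\end{cases}
\end{equation}
where $\inf\emptyset=\infty$. Under this test the threshold policy $\pi^{K^*}$ is optimal, and every consumer accepts every recommendation.
\item[(iii)] $K^*<p\bar b$, and perfect verification has a strictly greater loss.
\end{enumerate}
Moreover, under any cost distribution with $F(0)\ge q$, the test \eqref{eq:opt} and the policy $\pi^{K^*}$ form an outcome with rent $K^*$ and loss $Y(K^*)$.
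\end{theorem}

\begin{proof}
(i) Honesty earns zero. If $0<K<K^*$, no solution of \eqref{eq:ode} is nondecreasing, so $\tau$ is finite and Lemma~\ref{lem:guarantee} applies. Its policies have $\mu\ge0$, because $\beta(\tau)\le\bar b$, so their rent is $B-qR$. Let $K\uparrow K^*$ and apply Lemma~\ref{lem:basic}.

For the other parts we use a continuity fact proved in Appendix~\ref{app:optimal}:
\begin{equation}\label{eq:fact}
K^*<p\bar b,\qquad\text{and}\qquad X^*(t)<\bar W\ \text{ whenever }\beta(t)<K^* .
\end{equation}

(ii) The test \eqref{eq:opt} is exponential, with $h=U^{-1}(X^*)$ and $n=N\one\{X^*<\bar W\}$. Here $N\ge0$ everywhere, by right-continuity. So \eqref{eq:cap} holds with $K=K^*$, and no policy earns more than $K^*$ when $F(0)\ge q$.

Under $\pi^{K^*}$ we have $\mu\ge0$ and $Z(t)\le(K^*-\beta(t))^+$. If $\beta(t)\ge K^*$, then $Z(t)=0$. Otherwise \eqref{eq:fact} gives $n(t)=N(t)\ge K^*-\beta(t)\ge Z(t)$. The score $\infty$ is received only by good products. Hence $R=a=0$: nobody pays to verify and everybody accepts. The rent is $K^*$ and the loss is $Y(K^*)$. This also proves the last assertion of the theorem.

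(iii) The function $Y$ is strictly increasing and convex with $Y(0)=0$, so $Y(K^*)<Y(p\bar b)\le pY(\bar b)$.
\end{proof}

The last assertion has two consequences. The optimal loss is nonincreasing in $q$. Also, a regulator who knows only that $F(0)\ge q$ can secure the loss $Y(K^*)$, and cannot secure less.

\begin{remark}[A profitable safe product]
Suppose that the platform earns $\gamma\in(0,1)$ when it makes no recommendation, and that the attentive share is $q'<1-\gamma$. Measure rent in units of $1-\gamma$ and put $q=q'/(1-\gamma)$. The rent is $L-H-qR$ if $\mu\ge0$, and it never exceeds sales minus $H$. These are the only properties of the rent used above, so parts (i)--(iii) hold with this $q$.
\end{remark}

\subsubsection{Examples}

\begin{example}[Two qualities]\label{ex:binary}
Let $v\in\{-y,u\}$. Then $\beta(t)=\bar b\,\one\{t\ge\ell y\}$. Before time $\ell y$, and as long as good products remain, \eqref{eq:ode} gives $K+qh(t)=Ke^{t/u}$. At the critical $K$ this must reach $p\bar b$ at time $\ell y$. Good products do not run out, since $qX(\ell y)\le p\bar b\,\ell y<q\bar W$. Therefore
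\[
K^*=\bar b\,p^{\,1+y/u}.
\]
Relative to perfect verification, the optimal test multiplies the loss by $p^{y/u}$.
\end{example}

\begin{example}[Uniform quality]\label{ex:uniform}
Let $v\sim U[-1,1]$ and $\delta=p/(q\ell)$. If $\delta\le1/4$, then $K^*=0$. Otherwise the platform recommends the products with $v\ge-2K^*$, where
\[
2K^*=p\left[1+\frac1{\sqrt\delta}\exp\left(\frac{\arccos\bigl(-1/(2\sqrt\delta)\bigr)}{\sqrt{4\delta-1}}\right)\right]^{-1}.
\]
Appendix~\ref{app:optimal} gives the calculation.
\end{example}

\paragraph{Comparison.}
The table reports losses in Example~\ref{ex:uniform} as shares of first-best surplus. Under perfect verification every product is recommended.
\begin{center}
\begin{tabular}{lccccc}
\hline
attentive share $q$&$0.10$&$0.25$&$0.50$&$0.60$&$0.75$\\
\hline
threshold, optimal test&$-0.805$&$-0.533$&$-0.162$&$-0.059$&$0$\\
loss, optimal test&$64.8\%$&$28.5\%$&$2.6\%$&$0.4\%$&$0$\\
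loss, perfect verification&$90\%$&$75\%$&$50\%$&$40\%$&$25\%$\\
\hline
\end{tabular}
\end{center}

\section{Value of Noise under General Costs}\label{sec:costs}

We now allow any cost distribution. In Example~\ref{ex:uniform}, honesty becomes enforceable once enough consumers are attentive. This is because barely good products are easy to discredit, yet each is worth a full sale to the platform. In this section we assume that such products exist.

\begin{assumption}\label{ass:density}
Near zero, $G$ has a density $g$ that is continuous and positive at zero.
\end{assumption}

We call $G$ \emph{symmetric unimodal} if it has an even density that is nonincreasing on $[0,\infty)$. Let $q^*=0.7452\ldots$ be the unique root in $(0,1)$ of
\[
q\ln\frac1{1-q}=4(1-q).
\]
The \emph{universal test} is the exponential test, with parameter $q^*$, given by
\begin{equation}\label{eq:universal}
s=2v\quad\text{if }v>0,\qquad\qquad s=|v|\,\xi\quad\text{if }v<0 .
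\end{equation}
It depends on neither $G$ nor $F$.

\begin{theorem}[Enforcing honesty]\label{thm:honest}
Let Assumption~\ref{ass:density} hold.
\begin{enumerate}
\item[(i)] If $F(0)<q^*$, there is $K>0$ such that under every test the supremum of the rent is at least $K$. In particular, no test makes honesty optimal.
\item[(ii)] If $F(0)\ge q^*$ and $G$ is symmetric unimodal, honesty is optimal under the universal test, and gives every consumer her first-best payoff. If $F(0)>q^*$, it is the only optimal policy, up to null sets.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:costs}.
\end{proof}

The constant comes from the behavior of \eqref{eq:ode} near zero. With $K=0$, a path $h(t)\approx g(0)kt$ solves the equation to first order only if $k^2=k-p/(q\ell)$. This has a real root exactly when $q\ell\ge4p$. The density $g(0)$ cancels, which is why the threshold is the same in all these markets.

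If verification is costly for everyone, the platform always keeps some rent. The resulting loss can nevertheless be tied to a quantile of costs, so that the tail plays no role.

\begin{theorem}[Loss bound for arbitrary costs]\label{thm:costs}
Under Assumption~\ref{ass:density}, there is $q_0<1$, depending only on $G$, with the following property. For each $q_1\in(q_0,1)$ there is a test such that, for every $F$, an optimal policy exists, and under every optimal policy each consumer's expected payoff is at least
\[
\bar W-\frac{q_1}{q_1-q_0}\,F^{-1}(q_1).
\]
If $G$ is symmetric unimodal, one can take $q_0=q^*$, and the test does not depend on $G$: it runs the universal test with probability $q^*/q_1$ and otherwise discloses $v$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:costs}.
\end{proof}

Occasional disclosure makes the test worth consulting whenever recommendations are harmful. The exponential part makes false recommendations unprofitable whenever enough consumers consult it. With $q_0=q^*$ and $q_1=0.9$, the multiplier is below $6$. The bound applies to consumers who never verify, and it holds however the platform breaks ties.

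\begin{corollary}[Proportional transparency]\label{cor:rate}
Let Assumption~\ref{ass:density} hold, and let costs have distribution $F(x/c)$, where $F$ is a distribution on $(0,\infty)$. As $c\downarrow0$, the infimum of the loss over all outcomes lies between two positive multiples of $c$. Under perfect verification, the loss is at least a positive multiple of $(1-F(\bar a/c))^2$, where $\bar a=Y(\bar b)/(H+\bar b)$.
\end{corollary}

For the log-Pareto costs of \citet{GaoMa}, $1-F(x)=(1+\ln x)^{-\nu}$, the loss under perfect verification falls no faster than $(\ln\frac1c)^{-2\nu}$. One fixed noisy test brings it down to order $c$, and no test achieves a better order.

\section{Recommendations with Unrestricted Messages}\label{sec:messages}

Return to the two-group market and drop Assumption~\ref{ass:density}. The platform may now commit to any signal about $v$, as in \citet{KG}. All consumers see its message, attentive consumers also see the score, and the two are independent given $v$. The rent is again sales minus $H$.

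The platform can now keep barely good products apart from false recommendations, which weakens the regulator's threat. Exponential scores still determine the value. Let $\mathcal E$ be the set of nonnegative, nondecreasing, right-continuous and eventually constant functions $\eta$ on $[0,\infty)$ with $\int_0^\infty(\eta(\infty)-\eta(t))\,\dd t\le q$. For $\eta\in\mathcal E$ and $y>0$, define
\[
\theta_\eta(y)=\max\Bigl\{\theta\in[0,p/y]:\ \int_0^\infty e^{t/y}\bigl(\theta-\eta(t)\bigr)^+\dd t\le q\Bigr\},
\]
and let
\[
P_\eta(v)=\begin{cases}
\int_0^\infty e^{-t/v}\eta(t)\,\dd t&\text{if }v>0,\\[2pt]
p-|v|\,\theta_\eta(|v|)&\text{if }v<0 .
\end{cases}
\]

\begin{theorem}[Minimal value of persuasion]\label{thm:messages}
With unrestricted messages,
\[
\inf_{\text{tests}}\ \sup_{\text{signals}}\ \Pi\;=\;K^\circ\equiv\inf_{\eta\in\mathcal E}\E[P_\eta(v)],
\]
and $K^\circ>0$. If all bad products have the same harm $y$ and $\E[v]\le0$, then the least loss over all outcomes is
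\[
yK^\circ=\E\bigl[v\,p^{\,1+y/v};\ v>0\bigr].
\]
It is attained with a binary recommendation that every consumer accepts.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:messages}.
\end{proof}

Each $\eta$ yields an explicit test under which a product of quality $v$ contributes at most $P_\eta(v)$ to the rent, however it is pooled with others. Since $K^\circ>0$, no test makes honesty optimal for a platform with unrestricted messages. In the markets of Theorem~\ref{thm:honest}(ii) with two groups, neither noise nor a binary format is enough by itself, and together they give the first best.

\section{Discussion and Conclusion}\label{sec:conclusion}

\paragraph{Scope}
The exact optimum in Theorem~\ref{thm:main} is for the two-group market. For other cost distributions we determine the honesty threshold and the optimal order of the loss, but not the optimal test. With unrestricted messages we determine the minimal rent for every prior, but the consumer optimum only in the case stated in Theorem~\ref{thm:messages}. As in \citet{RS}, the exact optima select the platform's best response that consumers prefer. Finally, the platform must not be able to condition its recommendation on the realized score. This holds, for example, if each consumer's score is drawn when she consults the test.

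\paragraph{Who gains}
When $K^*>0$, attentive consumers lose $Y(K^*)$ relative to perfect verification, and inattentive consumers gain more in total. When $K^*=0$, the optimal test is a Pareto improvement for consumers.

\paragraph{Conclusion}
A test informs the consumers who consult it, and it also sets the platform's cost of misleading those who do not. Perfect verification does the first job as well as possible, but in the two-group market it sets that cost to zero. A test that pools bad products with marginally good ones can do the second job without causing any mistaken rejection in equilibrium. Judging a verification technology by its accuracy alone can therefore miss most of its potential value to consumers.

\begin{thebibliography}{99}\small

\bibitem[Armstrong(2015)]{Armstrong}
Armstrong, M. (2015). Search and ripoff externalities. \emph{Review of Industrial Organization} 47, 273--302.

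\bibitem[Bizzotto et al.(2020)]{BRV}
Bizzotto, J., J. R\"udiger, and A. Vigier (2020). Testing, disclosure and approval. \emph{Journal of Economic Theory} 187, 105002.

\bibitem[Brooks and Du(2021)]{BrooksDu}
Brooks, B. and S. Du (2021). Optimal auction design with common values: An informationally robust approach. \emph{Econometrica} 89, 1313--1360.

\bibitem[Du(2018)]{Du}
Du, S. (2018). Robust mechanisms under common valuation. \emph{Econometrica} 86, 1569--1588.

\bibitem[Dworczak and Pavan(2022)]{DP}
Dworczak, P. and A. Pavan (2022). Preparing for the worst but hoping for the best: Robust (Bayesian) persuasion. \emph{Econometrica} 90, 2017--2051.

\bibitem[Gao and Ma(2026)]{GaoMa}
Gao, Y. and Y. Ma (2026). Recommendations with costly verification. arXiv:2611.01195.

\bibitem[Guo and Shmaya(2019)]{GuoShmaya}
Guo, Y. and E. Shmaya (2019). The interval structure of optimal disclosure. \emph{Econometrica} 87, 653--675.

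\bibitem[Hu and Weng(2021)]{HuWeng}
Hu, J. and X. Weng (2021). Robust persuasion of a privately informed receiver. \emph{Economic Theory} 72, 909--953.

\bibitem[Ichihashi(2019)]{Ichihashi}
Ichihashi, S. (2019). Limiting Sender's information in Bayesian persuasion. \emph{Games and Economic Behavior} 117, 276--288.

\bibitem[Kamenica and Gentzkow(2011)]{KG}
Kamenica, E. and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101, 2590--2615.

\bibitem[Kolotilin(2018)]{Kolotilin}
Kolotilin, A. (2018). Optimal information disclosure: A linear programming approach. \emph{Theoretical Economics} 13, 607--635.

\bibitem[Kosterina(2022)]{Kosterina}
Kosterina, S. (2022). Persuasion with unknown beliefs. \emph{Theoretical Economics} 17, 1075--1107.

\bibitem[Lukyanov and Safaryan(2026)]{LS}
Lukyanov, G. and S. Safaryan (2026). Persuasion under the threat of verification. arXiv:2508.19682.

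\bibitem[Matyskov\'a and Montes(2023)]{MM}
Matyskov\'a, L. and A. Montes (2023). Bayesian persuasion with costly information acquisition. \emph{Journal of Economic Theory} 211, 105678.

\bibitem[Perez-Richet and Skreta(2022)]{PRS}
Perez-Richet, E. and V. Skreta (2022). Test design under falsification. \emph{Econometrica} 90, 1109--1142.

\bibitem[Roesler and Szentes(2017)]{RS}
Roesler, A.-K. and B. Szentes (2017). Buyer-optimal learning and monopoly pricing. \emph{American Economic Review} 107, 2072--2080.

\bibitem[Sion(1958)]{Sion}
Sion, M. (1958). On general minimax theorems. \emph{Pacific Journal of Mathematics} 8, 171--176.

\bibitem[Tsakas et al.(2021)]{TTX}
Tsakas, E., N. Tsakas, and D. Xefteris (2021). Resisting persuasion. \emph{Economic Theory} 72, 723--742.

\bibitem[Varian(1980)]{Varian}
Varian, H. (1980). A model of sales. \emph{American Economic Review} 70, 651--659.

\bibitem[Yang(2024)]{Yang}
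Yang, L. L. (2024). Information design with costly state verification. CRC TR 224 Discussion Paper 502.

\end{thebibliography}

\newpage
\appendix

\section{Proofs for Section~\ref{sec:optimal}}\label{app:optimal}

\begin{proof}[Proof of Lemma~\ref{lem:guarantee}]
Write $h=U^{-1}(X)$.

\emph{Step 1: the stopping time.} The function $N$ is right-continuous with $N(0)=K$. Hence $\tau>0$, $N>0$ on $[0,\tau)$, and $N(\tau)\le0\le N(\tau-)$. So $X$ is strictly increasing on $[0,\tau]$, and
\begin{equation}\label{eq:bone}
b_1\equiv\frac{K+qh(\tau)}p\in[\beta(\tau-),\beta(\tau)].
\end{equation}
For $b\in(0,b_1]$, put $t_b=\ell y(b)$. Then $t_b\le t$ if and only if $b\le\beta(t)$. In particular $t_b\le\tau$. For $t<\tau$ we have $N(t)\le p(b_1-\beta(t))$, and integrating gives
\begin{equation}\label{eq:room}
X(\tau)\le\frac{p\ell}q\,Y(b_1)\le\frac{p\ell}q\,\bar W<\bar W .
\end{equation}
Thus $X=U(h)$ on $[0,\tau]$.

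\emph{Step 2: the lottery.} Let $w(t)=u(h(t))$, which is positive and nondecreasing on $(0,\tau]$. A change of variables gives $\int_0^\tau N/(qw)=h(\tau)$. Since $N\ge K/2$ near zero, $1/w$ is integrable. Define
\[
m(t)=\exp\Bigl(-\int_0^t\frac1w\Bigr).
\]
Let $M$ be the measure on $[0,\tau]$ with density $m$ and an atom of size $w(\tau)m(\tau)$ at $\tau$. Because $m'=-m/w$,
\begin{equation}\label{eq:m}
m(t)=\int_{[t,\tau]}\frac{\dd M}{w}.
\end{equation}
For $t\in[0,\tau]$, let $\pi_t$ recommend every good product, no bad product of rank above $b_1$, and the bad product of rank $b\le b_1$ with probability
\[
\pi_t(b)=\begin{cases}
\dfrac{m(t_b)}{m(t)}\,e^{(t-t_b)/y(b)}&\text{if }t<t_b,\\[6pt]
1&\text{if }t\ge t_b .
\end{cases}
\]
This lies in $[0,1]$ and is continuous in $t$. The lottery draws $t$ in proportion to $M$.

\emph{Step 3: a bound on rejections.} Fix any test. Treat $\pi_t$ as a random variable through the product's rank, and let $\phi_t(s)=\E[v\pi_t\mid s]$, computed from a regular conditional distribution. It is continuous in $t$. Let $T=T(s)$ be the first $t\in[0,\tau]$ with $\phi_t(s)\le0$, and $T=\infty$ if there is none. The score $s$ can be rejected under $\pi_t$ only if $t\ge T$. Moreover,
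\[
\E[m(T)\,v\,\pi_T;\ T\le\tau]=\E[m(T)\phi_T(s);\ T\le\tau]\le0 .
\]
For each product, define
\[
J(z)=\int_{[z,\tau]}\pi_t\,\dd M(t)-m(z)\,v\,\pi_z,\qquad \bar J=\sup_{z\in[0,\tau]}J(z)^+ .
\]
It follows that
\[
\int R(\pi_t)\,\dd M(t)\le\E[J(T);\ T\le\tau]\le\E[\bar J].
\]
The right side does not depend on the test.

\emph{Step 4: evaluating the bound.} Take a bad product of rank $b\le b_1$ and harm $y$. Direct integration shows that $J(z)=M([t_b,\tau])+y\,m(t_b)$ for every $z\le t_b$. For $z>t_b$, $J(z)=M([z,\tau])+y\,m(z)$ is smaller. Since $e^{-t_b/y}=p$, we also have $\int\pi_t\,\dd M=M([t_b,\tau])+qy\,m(t_b)$. Therefore
\[
\int\pi_t\,\dd M-q\bar J=p\,M([t_b,\tau]).
\]
The integral of this over $b\le b_1$ is $p\int\min\{\beta,b_1\}\,\dd M$. Bad products of higher rank contribute zero.

For a good product, \eqref{eq:m} gives $J(z)=\int_{[z,\tau]}(1-v/w)\,\dd M$, so $\bar J\le\int(1-v/w)^+\dd M$. For each $t\in(0,\tau]$,
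\[
\int_0^H\Bigl(1-\frac{u(r)}{w(t)}\Bigr)^+\dd r=h(t)-\frac{X(t)}{w(t)} .
\]
Combining the two groups of products,
\[
\int\bigl(B(\pi_t)-qR(\pi_t)\bigr)\dd M\ \ge\ \int\Bigl(p\min\{\beta,b_1\}-qh+q\frac Xw\Bigr)\dd M .
\]
By \eqref{eq:ode} and \eqref{eq:bone}, $p\min\{\beta,b_1\}-qh$ equals $K-qX'$ almost everywhere on $[0,\tau)$, and equals $K$ at $\tau$. The right side is thus
\[
K\,M([0,\tau])-q\int_0^\tau m\Bigl(X'-\frac Xw\Bigr)\dd t+q\,m(\tau)X(\tau).
\]
The integrand is $(mX)'$, so the last two terms cancel. Dividing by $M([0,\tau])$ completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:fact}]
Both claims are trivial if $K^*=0$. Otherwise, fix any $t>0$ with $\beta(t)<K^*$; such $t$ exist because $\beta(0+)=0$. For $(1+p)K^*/2\le K<K^*$, let $X_K$ solve \eqref{eq:ode}, and let $\tau_K<\infty$ be its stopping time from Lemma~\ref{lem:guarantee}. On $[0,t]$ we have $N\ge K-pK^*\ge qK^*/2$. Hence $\tau_K>t$ and $X_K(z)\ge K^*z/2$ for $z\le t$. The latter bound also holds for $X^*$.

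By \eqref{eq:bone}, $K+qU^{-1}(K^*t/2)\le p\bar b$. Letting $K\uparrow K^*$ gives $K^*<p\bar b$.

Since $U^{-1}$ is concave on $[0,\infty)$, it is Lipschitz on $[K^*z/2,\infty)$, with constant equal to its right derivative at $K^*z/2$. This constant is integrable over $z\in(0,t]$. Gronwall's inequality therefore gives $X_K(t)\to X^*(t)$ as $K\uparrow K^*$. By \eqref{eq:room}, $X^*(t)\le p\ell\bar W/q<\bar W$.
\end{proof}

\paragraph{Details for Example~\ref{ex:uniform}}
Here $U(r)=r^2$, $Y(b)=b^2$, $\bar b=1/2$ and $\beta(t)=\min\{t/\ell,1\}/2$. With $w=2h$ and $k=2K$, equation \eqref{eq:ode} becomes
\[
ww'=k/q+w-\delta t\qquad(t\le\ell,\ w\le1).
\]
If $\delta\le1/4$, then $q\ge q^*$, and Theorems~\ref{thm:main}(i) and~\ref{thm:honest}(ii) give $K^*=0$. Otherwise $K^*>0$ by Theorem~\ref{thm:honest}(i). For $k>0$, change time by $\dd t=w\,\dd\sigma$ and put $\zeta=\sqrt{4\delta-1}$. Then $w_{\sigma\sigma}=w_\sigma-\delta w$, with $w(0)=0$ and $w_\sigma(0)=k/q$, so
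\[
w=\frac{2k}{q\zeta}\,e^{\sigma/2}\sin\frac{\zeta\sigma}2 .
\]
The first maximum occurs at $\sigma_1=\frac2\zeta\arccos(-1/(2\sqrt\delta))$. There $w$ equals $w_1=ke^{\sigma_1/2}/(q\sqrt\delta)$, and $t=(k/q+w_1)/\delta$. The critical $k$ makes this time equal to $\ell$, that is, $k+qw_1=p$. This is the stated formula. The estimate \eqref{eq:room} shows that $w_1<1$ for all $k$ up to the critical value. The loss as a share of $\bar W=1/4$ is $k^2$.

\section{Proofs for Section~\ref{sec:costs}}\label{app:costs}

Write $g_0=g(0)$. Near zero, Assumption~\ref{ass:density} gives
\[
U(r)\sim\frac{r^2}{2g_0},\qquad Y(b)\sim\frac{b^2}{2g_0},\qquad \beta(t)\sim\frac{g_0t}{\ell}.
\]
We also need a strict form of Lemma~\ref{lem:cap}. If an exponential test satisfies \eqref{eq:cap} with $K=0$, then
\begin{equation}\label{eq:strict}
B>0\quad\Longrightarrow\quad R>0\ \text{ and }\ L-R<H .
\end{equation}
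Indeed, $n(0)=0<B=Z(0)$, so $t^*>0$. Each bad product scores below $t^*$ with positive probability, so $R>0$. Also $\beta(t^*)>0$, so \eqref{eq:b2} gives $L-R<H$.

\begin{proof}[Proof of Theorem~\ref{thm:honest}]
(i) Choose $q\in(F(0),q^*)$, so that $\delta=p/(q\ell)>1/4$. For each $K>0$, take a solution of \eqref{eq:ode}, and let $\tau_K\le\infty$ be the first time at which $N\le0$. We claim that $\tau_K\to0$ as $K\downarrow0$.

If not, there are $t_0>0$ and a sequence $K\downarrow0$ along which the solutions are nondecreasing on $[0,t_0]$. A subsequence converges to a nondecreasing $X$ with
\[
X(t)=\int_0^t\Bigl(h-\frac pq\beta\Bigr),\qquad h=U^{-1}(X).
\]
For small $t$ we have $U(h(t))=X(t)\le th(t)$, so $k=\limsup_{t\downarrow0}h(t)/(g_0t)$ is finite. Divide the integral equation by $g_0t^2/2$ and take upper limits. This gives $k^2\le k-\delta$, which contradicts $\delta>1/4$.

Since $F$ is right-continuous, we can now choose $K>0$ with $\tau_K<\infty$ and $F\bigl(Y(\beta(\tau_K))/H\bigr)\le q$. Each policy in Lemma~\ref{lem:guarantee} has $\mu\ge0$ and $a\le A/L\le Y(\beta(\tau_K))/H$. Its rent is therefore at least $B-qR$, whose expectation is at least $K$ under every test.

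(ii) Set $q=q^*$, so that $2p/\ell=q/2$ and $\ell=1.367\ldots<2$. Take $g$ right-continuous on $[0,\infty)$. The function $\Gamma(z)=\Pr(0<v\le z)$ is concave, with $\Gamma(0)=0$. The universal test has $h(t)=\Gamma(t/2)$ and
\[
n(t)=\frac{qt}4\,g(t/2)\le\frac q2\,\Gamma(t/2).
\]
By symmetry and concavity,
\[
p\beta(t)\le p\,\Gamma(t/\ell)\le\frac{2p}\ell\,\Gamma(t/2)=\frac q2\,\Gamma(t/2).
\]
Adding these inequalities gives \eqref{eq:cap} with $K=0$. By Lemma~\ref{lem:cap}, honesty is optimal.

Suppose that $F(0)>q^*$. A policy with $B=0$ that is not honest has rent $L-H<0$. A policy with $B>0$ and $\mu<0$ has negative rent by \eqref{eq:strict}. A policy with $B>0$ and $\mu\ge0$ has $R>0$, so its rent is at most $L-H-F(0)R<L-H-q^*R\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:costs}]
\emph{Step 1: the test.} We need an exponential test that satisfies \eqref{eq:cap} with $K=0$ for some parameter $q_0<1$. For symmetric unimodal $G$, the universal test does so with $q_0=q^*$.

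In general, choose $g_1,\rho>0$ with $g\ge g_1$ on $(0,\rho)$. Give a product with $v\in(0,\rho)$ the score $2v$ with probability $g_1/g(v)$, and give all remaining good products the score $\infty$. Then $h(t)=g_1\min\{t/2,\rho\}$ and $n\le qh/2$. By Assumption~\ref{ass:density}, there is a constant $C$ with $\Pr(-t\le v<0)\le Ch(t)$ for all $t$. So \eqref{eq:cap} holds with $K=0$ once $\ell\ge1$ and $pC\le q/2$, which is true for $q$ near $1$.

Put $\varepsilon=1-q_0/q_1$. Our test discloses $v$ with probability $\varepsilon$ and otherwise runs the exponential test, and it says which it has done. Let $R_0$ be the rejected mass under the exponential test. Then
\[
R=\varepsilon B+(1-\varepsilon)R_0,\qquad aL\ge\varepsilon A .
\]

\emph{Step 2: reduction.} If $\mu<0$, then $B>0$, and \eqref{eq:strict} gives
\[
L-R=\varepsilon(L-B)+(1-\varepsilon)(L-R_0)<H .
\]
Such a policy is worse than honesty. If $\mu\ge0$, sales are $(1-F(a-))L+F(a-)(L-R)$. Recommending omitted good products strictly raises both $L$ and $L-R$ and weakly lowers $a$, so it strictly raises sales. We may therefore restrict attention to the set $\mathcal P$ of policies with $\mu\ge0$ that recommend every good product.

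\emph{Step 3: existence.} The set $\mathcal P$ is weak$^*$ sequentially compact in $L^\infty(G)$. If $\pi_k\to\pi$ in $\mathcal P$, then $B$, $A$ and each $Z(t)$ converge. So does $aL=\varepsilon A+\frac{1-\varepsilon}{q_0}\int(Z-n)^+$. Let $S_k$ and $S$ be the sets of finite scores at which $Z>n$ under $\pi_k$ and $\pi$. Then $\Pr(s\in S\setminus S_k)\to0$, so
\[
R_0(\pi_k)\ge\E[\pi_k(v);\,s\in S]-o(1)\longrightarrow R_0(\pi).
\]
Thus $R$ is lower semicontinuous, as is $F(a-)$. The rent $B-F(a-)R$ is upper semicontinuous and attains its maximum.

\emph{Step 4: the bound.} On $\mathcal P$, Lemma~\ref{lem:cap} gives $B\le q_0R_0$. If $a>F^{-1}(q_1)$, then $B>0$ and $F(a-)\ge q_1$, so
\[
\Pi\le B-q_1\varepsilon B-q_0R_0<0 .
\]
Every optimal policy therefore has $A\le aL/\varepsilon\le F^{-1}(q_1)/\varepsilon$. Any consumer can obtain $\bar W-A$ by accepting without verification.
\end{proof}

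\begin{proof}[Proof of Corollary~\ref{cor:rate}]
The upper bound is Theorem~\ref{thm:costs}. For the lower bound, choose $x_0>0$ with $F(x_0)\le1/6$, and for small $c$ define $b$ by $Y(b)=cx_0H$. Under any test, the policy $\pi^b$ has $\mu\ge0$ and $a\le cx_0$, so at most one sixth of consumers verify. The good products that a verifier rejects have total value at most $Y(b)$. Hence $R\le b+U^{-1}(Y(b))\le3b$ for small $c$, and the rent is at least $b/2$. By Lemma~\ref{lem:basic}, every outcome has a loss of at least $Y(b/2)\sim cx_0H/4$.

Under perfect verification, $\pi^{\bar b}$ earns a rent of at least $\bar b\,(1-F(\bar a/c))$. Lemma~\ref{lem:basic} gives the last claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:messages}}\label{app:messages}

Write $\hat G(t)=\E[e^{-t/v};v>0]$. Then $\int_0^\infty\hat G=\bar W$ and $\E[P_\eta(v);v>0]=\int_0^\infty\eta\hat G$.

\emph{Step 1: a test for each $\eta\in\mathcal E$.} With $\theta=\theta_\eta(y)$, define
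\begin{align*}
\alpha(v,t)&=1-\int_0^\infty e^{-z/v}\bigl(\eta(t+z)-\eta(z)\bigr)\dd z&&\text{if }v>0,\\
\alpha(v,t)&=p+e^{-t/y}\Bigl(q-\int_0^te^{z/y}\bigl(\theta-\eta(z)\bigr)^+\dd z\Bigr)&&\text{if }v=-y<0 .
\end{align*}
By the definitions of $\mathcal E$ and $\theta_\eta$, each $\alpha(v,\cdot)$ starts at $1$, is nonincreasing, and is at least $p$. Define a test by $\Pr(s\le t\mid v)=(1-\alpha(v,t))/q$, with any remaining probability at $\infty$. Let $\dot\alpha$ be the right derivative in $t$. Differentiation gives
\[
\alpha-v\dot\alpha=\begin{cases}
1+P_\eta(v)-v\eta(t)&\text{if }v>0,\\
P_\eta(v)+y\min\{\theta,\eta(t)\}&\text{if }v=-y<0 .
\end{cases}
\]
Since $y\theta\le p$, in both cases
\begin{equation}\label{eq:virtual}
\alpha-v\dot\alpha\le\one\{v>0\}+P_\eta(v)+\min\{-v\eta(t),\,p\}.
\end{equation}
The function $v\dot\alpha$ is bounded and right-continuous in $t$. It tends to zero as $t\to\infty$, because $\eta$ is eventually constant and $\theta\le\eta(\infty)$.

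Fix the posterior $\nu$ after some message, and put $\psi(t)=-\E_\nu[v\dot\alpha(v,t)]$. Then $\psi/q$ is the density of $\E_\nu[v;s\in\dd t]$. Attentive consumers reject scores below $t^*=\inf\{t:\psi(t)\ge0\}$. We have $\psi(t^*)\ge0$, where values at $t^*=\infty$ are read as limits. By \eqref{eq:virtual},
\[
\E_\nu[\alpha(v,t^*)]\le\E_\nu\bigl[\one\{v>0\}+P_\eta(v)\bigr]+\min\bigl\{-\eta(t^*)\E_\nu[v],\ p\bigr\}.
\]
Sales are at most $\E_\nu[\alpha(v,t^*)]$ if $\E_\nu[v]\ge0$, and at most $\E_\nu[\alpha(v,t^*)]-p$ otherwise. In both cases they are at most $\E_\nu[\one\{v>0\}+P_\eta(v)]$. Averaging over messages, every signal has $\Pi\le\E[P_\eta(v)]$.

\emph{Step 2: signals with a guarantee.} Let $G_-$ be the measure that $G$ induces on the harms of bad products. Let $\lambda$ be a measure on pairs $(y,T)$ with $\ell y\le T<\infty$, whose $y$-marginal is at most $G_-$. Call $\lambda$ \emph{obedient} if
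\begin{equation}\label{eq:obedient}
\int\one\{T>t\}\,\frac{e^{t/y}}{e^{T/y}-1}\,\dd\lambda\le\hat G(t)\qquad\text{for almost every }t\ge0 .
\end{equation}
We show that an obedient $\lambda$ secures, against every test, a rent of at least
\begin{equation}\label{eq:value}
V(\lambda)=\int\Bigl(1-\frac q{1-e^{-T/y}}\Bigr)\dd\lambda .
\end{equation}

The platform selects bad products and draws $T$ for them according to $\lambda$. It reveals the other bad products to be bad. It sends a message $t\ge0$ with density
\[
f(t)=\frac{e^{-t/v}}v\ \text{ for a good product},\qquad f(t)=\frac{e^{t/y}\,\one\{t<T\}}{y\,(e^{T/y}-1)}\ \text{ for a selected one}.
\]
Set $f=0$ for the others. By \eqref{eq:obedient}, inattentive consumers accept after almost every $t$.

For every product, $vf(t)$ is bounded by $1/q$ in absolute value, tends to zero, and has derivative $-f(t)$. Its only jump is an upward one, of size $1/(1-e^{-T/y})$ at $T$, for a selected product. Take conditional expectations given the score, and write $\phi(t)=\E[vf(t)\mid s]$ and $d(t)=\E[f(t)\mid s]$. Then
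\[
\phi(t)=\phi(0)-\int_0^td+j(t),\qquad\phi(\infty)=0,
\]
where $j$ is nondecreasing and right-continuous, $j(0)=0$, and $\E[j(\infty)]=\int(1-e^{-T/y})^{-1}\dd\lambda$.

The function $\phi$ is upper semicontinuous, so $\{\phi<0\}$ is a countable union of disjoint intervals that are open in $[0,\infty)$. If one has endpoints $t_1<t_2\le\infty$, then $\phi(t_1)\le0\le\phi(t_2)$, so $\int_{t_1}^{t_2}d\le j(t_2)-j(t_1)$. Summing gives $\int d\,\one\{\phi<0\}\le j(\infty)$. Attentive consumers thus reject a mass of at most $\E[j(\infty)]$ of these messages, which proves \eqref{eq:value}.

\emph{Step 3: minimax.} Fix a small $\varepsilon>0$, and let $\bar y$ be the largest harm. Let $\Lambda$ be the set of measures on the compact space $\{(y,T):\varepsilon\le y\le\bar y,\ \ell y\le T\le\infty\}$ whose $y$-marginal is at most $G_-$. It is convex and weakly compact. Let $\mathcal C$ be the cone of continuous, nonnegative, eventually constant functions on $[0,\infty)$, with the supremum norm. For $\eta\in\mathcal C$, put
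\[
\Psi_\eta(y,T)=1-\frac{q+\int_0^Te^{(t-T)/y}\eta(t)\,\dd t}{1-e^{-T/y}},\qquad \Psi_\eta(y,\infty)=p-y\eta(\infty),
\]
which is continuous, and let $\mathcal L(\lambda,\eta)=\int\Psi_\eta\,\dd\lambda+\int_0^\infty\eta\hat G$. We use the following case of the minimax theorem of \citet{Sion}: if a function is affine and continuous in each of two variables, which range over convex sets, and the maximizer's set is compact, then $\max\inf=\inf\max$. Hence
\begin{equation}\label{eq:minimax}
\max_{\lambda\in\Lambda}\inf_{\eta\in\mathcal C}\mathcal L=\inf_{\eta\in\mathcal C}\Bigl\{\int_0^\infty\eta\hat G+\int_{y\ge\varepsilon}\bar P_\eta\,\dd G_-\Bigr\},\qquad\bar P_\eta(y)=\max_T\Psi_\eta(y,T)^+ .
\end{equation}
At a maximizer $\lambda$ the infimum is finite, so the part of $\mathcal L$ that is linear in $\eta$ is nonnegative on $\mathcal C$. Taking $\eta$ with compact support gives \eqref{eq:obedient}. Taking $\eta\le\eta(\infty)=1$ that vanishes on longer and longer intervals shows that $\lambda$ has no mass at $T=\infty$. So the left side of \eqref{eq:minimax} is $V(\lambda)$ for an obedient $\lambda$.

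\emph{Step 4: ironing.} We show that the right side of \eqref{eq:minimax} is at least $K^\circ-G_-((0,\varepsilon))$. Fix $\eta\in\mathcal C$ and $y\ge\varepsilon$, and put $\theta=(p-\bar P_\eta(y))/y\in[0,p/y]$. The inequality $\Psi_\eta(y,T)\le\bar P_\eta(y)$ also holds for $0<T<\ell y$, where $\Psi_\eta<0$. It rearranges to
\begin{equation}\label{eq:theta}
\int_0^Te^{t/y}\bigl(\theta-\eta(t)\bigr)\dd t\le q\qquad\text{for all }T\ge0 .
\end{equation}
In particular $\theta\le\eta(\infty)$.

Let $\tilde\eta$ be the right derivative of the greatest convex minorant of $t\mapsto\int_0^t\eta$. It is nonnegative, nondecreasing and eventually equal to $\eta(\infty)$, and $\Delta(t)=\int_0^t(\eta-\tilde\eta)\ge0$. Since $\hat G$ decreases to zero, integration by parts gives $\int\tilde\eta\hat G\le\int\eta\hat G$.

Let $T$ minimize $\int_0^T(\eta-\theta)$. A minimizer exists because $\theta\le\eta(\infty)$. Then $\Delta(T)=0$, with $\tilde\eta\le\theta$ before $T$ and $\tilde\eta\ge\theta$ after $T$. Integration by parts and \eqref{eq:theta} give
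\[
\int_0^\infty e^{t/y}(\theta-\tilde\eta)^+=\int_0^Te^{t/y}(\theta-\tilde\eta)\le\int_0^Te^{t/y}(\theta-\eta)\le q .
\]
If $\int(\tilde\eta(\infty)-\tilde\eta)>q$, replace $\tilde\eta$ by $\min\{\tilde\eta,\bar\eta\}$, where the constant $\bar\eta$ solves $\int(\bar\eta-\tilde\eta)^+=q$. The last display implies $\theta\le\bar\eta$, so its left side is unchanged.

Now $\tilde\eta\in\mathcal E$ and $\theta_{\tilde\eta}(y)\ge\theta$, that is, $P_{\tilde\eta}(-y)\le\bar P_\eta(y)$ for all $y\ge\varepsilon$. For $y<\varepsilon$ we have $P_{\tilde\eta}(-y)\le1$. This proves the claim. Letting $\varepsilon\downarrow0$, Steps 2--4 show that the supremum of the rent is at least $K^\circ$ under every test. Together with Step 1, this proves the formula.

\emph{Step 5: positivity.} Choose $\varepsilon$ with $G_-([\varepsilon,\bar y])>0$. Let $\lambda$ select a small constant fraction of these products, with $T=2\ell y$. Since $T$ is bounded and $\hat G$ is positive and decreasing, $\lambda$ is obedient if the fraction is small enough. The integrand in \eqref{eq:value} equals $p/(1+p)>0$. Hence $K^\circ>0$.

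\emph{Step 6: a single harm.} Let all bad products have harm $y$, and let $\E[v]\le0$. The function $\eta=(p/y)\one\{t\ge\ell y\}$ lies in $\mathcal E$ and has $\theta_\eta(y)=p/y$. So $P_\eta(-y)=0$, and $P_\eta(v)=(v/y)\,p^{1+y/v}$ for $v>0$. Write $K_1=\E[P_\eta(v)]=(p/y)\int_{\ell y}^\infty\hat G$.

For the matching guarantee, let $\omega$ be the measure on $(\ell y,\infty)$ with $\omega((t,\infty))=e^{-t/y}\hat G(t)$ for $t\ge\ell y$, and put $\lambda(\dd T)=(e^{T/y}-1)\,\omega(\dd T)$. Condition \eqref{eq:obedient} reads $e^{t/y}\omega((t,\infty))\le\hat G(t)$. It holds with equality for $t\ge\ell y$, and by monotonicity for smaller $t$. The total masses satisfy $|\omega|=p\hat G(\ell y)$ and
\[
y|\lambda|=\int_0^\infty e^{t/y}\omega((t,\infty))\,\dd t=qy\,\hat G(\ell y)+\int_{\ell y}^\infty\hat G .
\]
By obedience, $y|\lambda|\le\bar W\le y(1-H)$, so there are enough bad products. Then $V(\lambda)=p|\lambda|-q|\omega|=K_1$. Hence $K^\circ=K_1$, and every outcome has a loss of at least $yK^\circ$.

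Finally, use the test of Step 1 for this $\eta$, and let the platform recommend all good products together with a mass $K^\circ$ of bad ones. Mean recommended quality is nonnegative, since $yK^\circ\le\bar W$. For $t<\ell y$, the function $\psi(t)$ is a positive multiple of
\[
\E\bigl[P_\eta(v)e^{t/v};\,v>0\bigr]-K^\circ e^{-t/y}\ge0 .
\]
Higher scores are received only by good products. Every consumer therefore accepts. The rent is $K^\circ$, which is optimal by Step 1, and the loss is $yK^\circ$. \qed

\end{document}
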